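\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\ES}{\emptyset}
\newcommand{\DJT}{\mathcal D_{JT}}
\newcommand{\II}{\mathcal I}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\red}{\sqsubseteq}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Implies}{\Rightarrow}
\newcommand{\n}{\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{df}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Degrees of jump traceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that JT-hardness is definable in the partial order of JT-degrees, by a distributivity condition. We also show that the iterates of the busy beaver function determine an infinite chain of intermediate c.e.\ JT-degrees, each definable without parameters. The proofs rest on two jump inversion theorems, which also show that the JT-degrees and the c.e.\ JT-degrees are dense upper semilattices. Along the way we answer a question of Kjos-Hanssen and Nies: the superhigh sets do not form a $\Sigma^0_3$ class.
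\end{abstract}

\maketitle

\section{Introduction}

An oracle that cannot compute a function may still be able to enumerate, for each argument, a short list containing the value. Applying this idea to the universal partial $A$-computable function $J^A(e)=\Phi^A_e(e)$ gives a coarse way of comparing a set $A$ with other sets (Simpson \cite{SimpsonSuper}, Nies \cite[8.4.13]{Nies:book}).

\begin{df}
We write $A\le_{JT}B$ if there is a uniformly $B$-c.e.\ sequence of finite sets $T_n$, with $|T_n|$ bounded by a computable function, such that $J^A(n)\in T_n$ whenever $J^A(n)$ is defined. The partial order of degrees induced by $\le_{JT}$ is denoted by $\DJT$, and the degree of $\ES^{(n)}$ by $\dg 0^{(n)}$. A degree is \emph{c.e.} if it contains a computably enumerable set. A set $B$ is \emph{JT-hard} if $\ES'\le_{JT}B$.
\end{df}

The extremes among the c.e.\ degrees are familiar. A c.e.\ set $A$ has degree $\dg 0$ iff it is superlow, $A'\le_{tt}\ES'$ \cite{Nies:little}. It has degree $\dg 0'$ iff it is superhigh, $\ES''\le_{tt}A'$ \cite{CS}. Kjos-Hanssen and Nies \cite{KN} showed that in general a superhigh set can have degree $\dg 0$, and they remarked that JT-hardness might not look like a natural notion. Little seems to be known about $\DJT$ as a whole. Even the existence of least upper bounds is not evident, because there are superlow c.e.\ sets $A,B$ with $A\oplus B\equiv_T\ES'$ (see \cite[Section 6.1]{Nies:book}).

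We give a concrete description of $\DJT$, under which every function $f\colon\N\to\N$ has a JT-degree. Using it we show that JT-hardness can be recognized from the order alone. So can certain specific degrees between superlow and superhigh.

\begin{df}
In an upper semilattice, $\dg b$ \emph{splits along} $\dg c,\dg d$ if $\dg b=\dg b_0\vee\dg b_1$ for some $\dg b_0\le\dg c$ and $\dg b_1\le\dg d$. We call $\dg b$ \emph{eventually distributive}, with \emph{threshold} $\dg a$, if $\dg b$ splits along all $\dg c,\dg d$ such that $\dg a\le\dg c\vee\dg d$.
\end{df}

Let $\beta$ be the busy beaver function: $\beta(m)$ is the largest of $m$ and the running times of the halting computations $\varphi_e(0)$, $e\le m$. Let $\beta^k$ be its $k$-th iterate. ``Definable'' will mean first-order definable in $(\DJT,\le)$ without parameters.

\begin{thm}\label{main}
\begin{enumerate}
\item $\DJT$ is an upper semilattice, and the join of two c.e.\ degrees is c.e.
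\item If $\dg a<\dg b$, then $\dg b$ is the join of two degrees strictly between $\dg a$ and $\dg b$. These can be chosen c.e.\ if $\dg a$ and $\dg b$ are c.e.
\item $\dg 0'$ is the greatest eventually distributive degree. Moreover, each $\dg 0^{(n)}$ is definable.
\item The degrees of $\beta^2,\beta^3,\dots$ are c.e.\ and form a strictly increasing chain strictly between $\dg 0$ and $\dg 0'$. Each of them is definable.
\end{enumerate}
\end{thm}

Parts (1) and (2) are proved in Sections \ref{sec:inv} and \ref{sec:ce}, part (3) in Section \ref{sec:def}, and part (4) in Section \ref{sec:bb}.

For the c.e.\ Turing degrees, the analog of (2) fails by Lachlan's nonsplitting theorem \cite{Lachlan}. The counterpart of (3) is the definability of the jump, which Shore and Slaman \cite{SS} proved using a coding of arithmetic. No such coding is needed here. The background for (4) is the old problem of finding a specific, natural intermediate c.e.\ Turing degree. Simpson \cite{SimpsonFund} responded to it by passing to Muchnik degrees of $\Pi^0_1$ classes, where the natural examples are mass problems. Our examples are degrees of c.e.\ sets, though for a reducibility weaker than Turing's.

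Earlier work on the region between superlow and superhigh includes Faizrahmanov's study of jumps in the Ershov hierarchy \cite{Faiz}, and the theorem of Csima, Downey, and Ng \cite{CDN} that Sacks jump inversion fails for the tt-degrees. Theorem \ref{sacks} below is a form of Sacks inversion that does hold for $\le_{JT}$. More recently, Greenberg, Nies, and Turetsky \cite{GNT} studied the finer reducibility $\le_{SJT}$, and Zhao and Yu (see \cite{Zhao}) characterized superhighness by domination.

{\it Notation.} Functions are total on $\N$ unless called partial, and $0$ also denotes the zero function. We write $f\uhr n$ for $(f(0),\dots,f(n-1))$, and $f\le g$ for pointwise majorization. For $S\subseteq\N$, the function $f_S$ agrees with $f$ on $S$ and is $0$ elsewhere. The output and the use of a computation are at most its running time. A computation with use $u$ queries only numbers below $u$. The pairing function satisfies $\la n,x\ra\ge n,x$. Finally,
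\begin{center}
$j_A(e)=J^A(e)+1$ if $J^A(e)\downarrow$, and $j_A(e)=0$ otherwise.
\end{center}

\section{JT-degrees and jump inversion}\label{sec:inv}

In this section we identify the JT-degrees with degrees of functions under reductions that have bounded use and receive bounded advice.

\begin{df}
Let $X$ be a set. We write $f\red^X g$ if there are a partial $X$-computable function $\Psi$ and a computable function $p$ such that
\[\forall n\,\exists i\le p(n)\ [\,f(n)=\Psi(n,i,g\uhr{p(n)})\,].\]
The pair $(\Psi,p)$ is an \emph{$X$-reduction}, and $i$ is the \emph{advice}. We write $f\equiv^X g$ if $f\red^Xg\red^Xf$, and omit $X$ when it is empty.
\end{df}

The bound $p$ is not relativized. It can always be enlarged, so we take it to be positive and nondecreasing. There are countably many $X$-reductions, and a failure at finitely many $n$ can be repaired. The relation $\red^X$ is transitive, since computably many pieces of bounded advice can be combined into one. Clearly $f\oplus g$ is a least upper bound of $f$ and $g$. One bit of advice shows that $f_S\red f$, so
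\[f\equiv f_S\oplus f_{\N\setminus S}\qquad\text{for every set }S.\]
A related semilattice of sequences of strings, ordered by conditional Kolmogorov complexity, was studied by Chernov et al.\ \cite{Chernov}.

\begin{lemma}\label{trace}
The following are equivalent:
\begin{enumerate}
\item[(a)] $f\red j_B$;
\item[(b)] $f\red^B0$;
\item[(c)] $f(n)\in T_n$ for all $n$, where the $T_n$ are uniformly $B$-c.e.\ and of computably bounded size.
\end{enumerate}
In particular, $A\le_{JT}B$ iff $j_A\red j_B$.
\end{lemma}

\begin{proof}
(a)$\Implies$(b): $B$ computes $j_B\uhr m$ from the advice $B'\uhr m$. (b)$\Implies$(c): Let $T_n$ consist of the outputs for all permitted values of the advice. (c)$\Implies$(a): There is a computable $r$ such that the $i$-th element enumerated into $T_n$ is $J^B(r(n,i))$. Use $i$ as advice.
\end{proof}

The next construction is that of Friedberg and Mohrherr \cite{Mohrherr}. Kjos-Hanssen and Nies \cite{KN} observed that it produces a set of degree $\dg 0$ when the object being coded is a set. We code a function instead.

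\begin{thm}\label{friedberg}
For each function $f$ and each set $X$ there is a set $G$ such that $j_G\equiv f$ and $X\le_{tt}G'$.
\end{thm}

\begin{proof}
Replacing $f$ by the equivalent function $2f+X$, we may assume that $X(e)$ is the parity of $f(e)$. Let $\sigma_0$ be the empty string. Given $\sigma_e$, search for an extension $\tau$ with $J^\tau(e)\downarrow$. Let $\tau_e$ be the first one found, or $\tau_e=\sigma_e$ if there is none. Put
\[\sigma_{e+1}=\tau_e0^{f(e)}1,\qquad G=G_f=\textstyle\bigcup_e\sigma_e.\]
The $e$-th search succeeds iff $e\in G'$, and then $J^G(e)=J^{\tau_e}(e)$.

Take $\rho=G'\uhr{e+1}$ as advice. From $\rho$ and $f\uhr e$ we compute $\sigma_0,\tau_0,\dots,\sigma_e,\tau_e$, and hence $j_G(e)$. So $j_G\red f$. From $\rho$ and the oracle $G$ we compute the same strings, reading off $f(x)$ as the number of zeros that follow $\tau_x$ in $G$. This gives $f(e)$. So $f\red^G0$, and $f\red j_G$ by Lemma \ref{trace}.

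Finally, whether the second procedure halts with an odd output on a given string $\rho$ is one question to $G'$. These questions, together with $G'\uhr{e+1}$, determine $X(e)$ by a truth table.
\end{proof}

\begin{cor}\label{iso}
The map $A\mapsto j_A$ induces an isomorphism from $\DJT$ onto the $\red$-degrees of functions. Hence $\DJT$ is an upper semilattice. Each JT-degree contains a superhigh set.
\end{cor}

From now on we identify the two structures. Density follows by delayed diagonalization, as in Ladner \cite{Ladner}.

\begin{cor}\label{dense}
If $\dg a<\dg b$, then $\dg b$ is the join of two degrees strictly between $\dg a$ and $\dg b$.
\end{cor}

\begin{proof}
Take $f\in\dg a$ and $g\in\dg b$. We partition $\N$ into $S_0,S_1$ by finite extensions, so that no reduction $(\Psi,p)$ shows $g\red f\oplus g_{S_i}$. Suppose the numbers below $m$ have been assigned, and let $F=S_i\cap[0,m)$. Since $f\oplus g_F\equiv f$, the given reduction of $g$ to $f\oplus g_F$ fails at some $n$. Putting $[m,m+p(n))$ into $S_{1-i}$ preserves this failure.

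The degrees $\dg c_i$ of $f\oplus g_{S_i}$ satisfy $\dg a\le\dg c_i<\dg b$ and $\dg c_0\vee\dg c_1=\dg b$. If $\dg c_i=\dg a$, then $\dg c_{1-i}=\dg b$, which is false.
\end{proof}

The superhigh sets are contained in a $\Sigma^0_3$ null class, by a result of Simpson. Kjos-Hanssen and Nies \cite[Section 3]{KN} asked whether they form a $\Sigma^0_3$ class. The sets $G_f$ show that they do not.

\begin{cor}
Every $\Sigma^0_3$ class containing all superhigh sets has a member that is not high.
\end{cor}

\begin{proof}
Consider $G_Y$ for sets $Y$, viewed as $\{0,1\}$-valued functions. The set $G_{\ES''}$ is superhigh, so it lies in a $\Pi^0_2$ subclass $\mathcal C$ of the given class. Write $\mathcal C=\{Z\colon\forall n\ r(n)\in Z'\}$ with $r$ computable. A single functional computes $G_Y'$ from $Y\oplus\ES'$ for all $Y$. Hence $\{Y\colon G_Y\in\mathcal C\}$ is a nonempty $\Pi^0_1(\ES')$ class. By the Low Basis Theorem \cite{JS} relative to $\ES'$, it has a member $Y$ with $(Y\oplus\ES')'\le_T\ES''$. Then $G_Y''\le_T\ES''$, so $G_Y$ is not high.
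\end{proof}

\section{JT-hardness, randomness, and definability}\label{sec:def}

Any function can be divided into two random shares that reveal nothing except their size. On the other hand, if the function is complex enough, then at each argument one of the shares must contain a very large number, and large numbers answer questions about $\ES'$. We make this precise, beginning with a majority vote argument.

\begin{lemma}\label{shares}
Let $X$ be a set and let $a,b,g,L$ be functions with $a\le L$. There are functions $c,d$ such that $a\red c\oplus d$ and, for every $f\red^Xb$,
\[f\red^Xg\oplus c\ \text{ or }\ f\red^Xg\oplus d\qquad\text{implies}\qquad f\red^Xg\oplus L.\]
\end{lemma}

\begin{proof}
Choose $r(n)\in\{0,\dots,L(n)\}$ uniformly at random, independently for each $n$. Let $\tilde r(n)$ be the remainder of $a(n)-r(n)$ modulo $L(n)+1$. Put $c=r\oplus L$ and $d=\tilde r\oplus L$. Then $a\red c\oplus d$. Since $r$ and $\tilde r$ have the same distribution, it suffices to show that $c$ has the required property almost surely.

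Fix $X$-reductions $(\Theta,p)$ and $(\Psi,p)$ with a common bound, and let
\begin{align*}
Z_n&=\{\Theta(n,i,b\uhr{p(n)})\colon i\le p(n)\},\\
\Lambda_n&=\{\Psi(n,i,(g\oplus c)\uhr{p(n)})\colon i\le p(n)\}.
\end{align*}
Only $\Lambda_n$ depends on $r$. Call $x$ \emph{heavy for $n$} if the probability that $x\in\Lambda_n$ exceeds $2^{-n}/(p(n)+1)$. At most $2^n(p(n)+1)^2$ numbers are heavy for $n$. The oracle $X$ can enumerate them from $n$, $g\uhr{p(n)}$ and $L\uhr{p(n)}$, because $r\uhr{p(n)}$ ranges over a finite set determined by $L\uhr{p(n)}$.

The probability that $Z_n\cap\Lambda_n$ has a member that is not heavy for $n$ is at most $2^{-n}$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $n$. In that case every $f$ with $f(n)\in Z_n\cap\Lambda_n$ for all $n$ satisfies $f\red^Xg\oplus L$, the advice being the position of $f(n)$ in the enumeration of the heavy numbers. As there are only countably many pairs of $X$-reductions, we are done.
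\end{proof}

We also need a weak form of Vereshchagin's theorem on complexity conditional to large integers \cite{Ver}. We include a proof.

\begin{fact}\label{ver}
Let $\Lambda(y,N)$ be uniformly $X$-c.e.\ sets of size at most $k(y)$, where $k$ is computable. There are uniformly $X'$-c.e.\ sets $Z(y)$ of size at most $k(y)(k(y)+1)$ such that $x\in Z(y)$ whenever $x\in\Lambda(y,N)$ for almost all $N$.
\end{fact}

\begin{proof}
For $l\le k(y)$ consider the $\Sigma^0_2(X)$ set
\[Z_l=\{x\colon\exists N_0\,\forall N\ge N_0\,\forall s\ [\,|\Lambda_s(y,N)|\ge l\to x\in\Lambda_s(y,N)\,]\}.\]
If $l=\limsup_N|\Lambda(y,N)|$, then $Z_l$ contains every $x$ that is in almost all $\Lambda(y,N)$. For this $l$, each finite subset of $Z_l$ is contained in some $\Lambda(y,N)$ of size $l$, so $|Z_l|\le l$. Let $Z(y)$ consist of the first $k(y)$ elements that $X'$ enumerates into each $Z_l$.
\end{proof}

\begin{thm}\label{jump}
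For a set $X$ and functions $f,g$, the following are equivalent.
\begin{enumerate}
\item $f\red^{X'}g$.
\item There is $a$ such that $f\red^Xg\oplus L$ for all $L\ge a$.
\item There is $a$ such that, whenever $a\red^Xc\oplus d$, we have $f\equiv^Xf_0\oplus f_1$ for some $f_0\red^Xg\oplus c$ and $f_1\red^Xg\oplus d$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Implies$(3): Fix an $X'$-reduction of $f$ to $g$ with bound $p$, and correct advice for each $n$. Let $s(n)$ be a stage by which the $X$-enumeration of $X'$ has settled below the use of the computation of $f(n)$. Then $X$ computes $f(n)$ from $n$, the advice, $g\uhr{p(n)}$, and any number $N\ge s(n)$.

List all $X$-reductions as $(\Psi_e,q_e)$. Choose $a(n)$ different from the finitely many values $\Psi_e(n,i,\sigma)$, where $e\le n$, $i\le q_e(n)$, and $\sigma$ is a sequence of length $q_e(n)$ with entries at most $s(n)$.

Suppose $(\Psi_e,q_e)$ reduces $a$ to $c\oplus d$. For each $n\ge e$, one of $c\uhr{q_e(n)}$ and $d\uhr{q_e(n)}$ has an entry greater than $s(n)$. Let $S$ be the set of $n$ for which $c\uhr{q_e(n)}$ does. Taking $N$ to be the largest entry, we get $f_S\red^Xg\oplus c$ and $f_{\N\setminus S}\red^Xg\oplus d$.

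(3)$\Implies$(2): Given $L\ge a$, apply Lemma \ref{shares} with $b=f$ to obtain $c,d$. The functions $f_0,f_1$ provided by (3) are $\red^Xf$. So both are $\red^Xg\oplus L$, and hence so is $f$.

(2)$\Implies$(1): Suppose (1) fails, and let $a$ be given. We build $L\ge a$ by finite extensions, defeating each $X$-reduction $(\Psi,p)$ of $f$ to $g\oplus L$. Let $\lambda$ be the part of $L$ defined so far, and let $L_N$ be $\lambda$ followed by $N,N,\dots$. For $y=(n,g\uhr{p(n)})$ let
\[\Lambda(y,N)=\{\Psi(n,i,(g\oplus L_N)\uhr{p(n)})\colon i\le p(n)\}.\]
If for each $n$ we had $f(n)\in\Lambda(y,N)$ for almost all $N$, Fact \ref{ver} would give $f\red^{X'}g$. So there is $n$ such that $f(n)\notin\Lambda(y,N)$ for infinitely many $N$. Choose such an $N$ larger than all entries of $a\uhr{|\lambda|+p(n)}$, and append $p(n)$ copies of $N$ to $\lambda$. The reduction now fails at $n$.
\end{proof}

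For comparison, a set is Turing below all sufficiently fast-growing functions iff it is hyperarithmetical (Solovay \cite{Solovay}). By (1)$\Leftrightarrow$(2), the corresponding condition for $\red$ captures exactly one jump.

\begin{cor}\label{defjump}
A JT-degree is eventually distributive iff it is below $\dg 0'$. Thus a set is JT-hard iff its degree bounds all eventually distributive degrees. Each $\dg 0^{(n)}$ is definable.
\end{cor}

\begin{proof}
For the first statement take $X=\ES$ and $g=0$ in Theorem \ref{jump}, and use Lemma \ref{trace}. Each $\red^X$ is a preorder on $\DJT$, and condition (3) defines $\red^{X'}$ from $\red^X$ and the join. By induction, each relation $\red^{\ES^{(n)}}$ is definable. By Lemma \ref{trace}, $\dg 0^{(n)}$ is the greatest degree of a function $f\red^{\ES^{(n)}}0$.
\end{proof}

\section{JT-degrees of c.e.\ sets}\label{sec:ce}

We next determine which degrees are c.e., and deduce that they are dense.

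\begin{df}
A function $\theta$ is a \emph{$\Pi^0_1$ function} if $\{(n,t)\colon t>0,\ \theta(n)=t\}$ is a $\Pi^0_1$ set. We write $\bar\theta(n)=\max_{x\le n}\theta(x)$.
\end{df}

The value $0$ plays the role of ``undefined''. A nonzero value of such a function is determined by its size.

\begin{fact}\label{bound}
If $\theta$ is a $\Pi^0_1$ function, then $\theta(n)$ can be computed from $n$, any $N\ge\theta(n)$, and one bit of advice.
\end{fact}

\begin{proof}
The advice says whether $\theta(n)=0$. If not, wait until all but one of the candidates $1,\dots,N$ have been refuted.
\end{proof}

\begin{lemma}\label{settle}
For each c.e.\ set $A$ there is a $\Pi^0_1$ function $\theta\equiv j_A$ such that every $f\red\theta$ is majorized by $\bar\theta\circ q$ for some computable $q$.
\end{lemma}

\begin{proof}
Let $\theta(e)$ be the least $s\ge1$ such that $J_s^{A_s}(e)$ converges with a use $u$ for which $A_s\uhr u=A\uhr u$, and let $\theta(e)=0$ if there is no such $s$. That $s$ has this property is a $\Pi^0_1$ condition. If it does, we can decide whether it is the least one, by checking whether the same computation was present earlier. So $\theta$ is a $\Pi^0_1$ function. Clearly $j_A\red\theta$ and $\theta\red^A0$, so $\theta\equiv j_A$.

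If $f\red\theta$, then by the proof of Lemma \ref{trace} we have $f(n)=J^A(x)$ for some $x$ that is computably bounded in $n$. Now use $J^A(x)\le\theta(x)$.
\end{proof}

The converse uses the construction from the Thickness Lemma of Shoenfield and Sacks, in the form with true stages given in \cite[Chapter VIII]{Soare}. What has to be checked is that bounded advice suffices in both directions.

\begin{thm}\label{sacks}
A JT-degree is c.e.\ iff it contains a $\Pi^0_1$ function. In particular, the join of two c.e.\ degrees is c.e.
\end{thm}

\begin{proof}
By Lemma \ref{settle} it remains to find, given a $\Pi^0_1$ function $\theta$, a c.e.\ set $C$ with $j_C\equiv\theta$. Let
\[B=\{\la n,x\ra\colon\theta(n)\ne t\text{ for all }t\text{ with }1\le t\le x\}.\]
This set is c.e. Its $n$-th column is $\N$ if $\theta(n)=0$, and $[0,\theta(n))$ otherwise.

\n{\it Construction.} Let $C_0=\ES$. Let $a_s$ be the least element of $C_s\setminus C_{s-1}$, or $a_s=s$ if there is none. A convergent computation $J_s^{C_s}(e)$ is \emph{accepted at $s$} if its use is at most $a_s$. Let $r(e,s)$ be this use, or $0$ if there is no accepted computation. Put
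\[C_{s+1}=C_s\cup\{\la n,x\ra\in B_s\colon\la n,x\ra\ge r(e,s)\text{ for all }e\le n\}.\]

Let $u(e)$ be the use of $J^C(e)$, or $0$ if it diverges, and let $R(n)=\max_{e\le n}u(e)$. Call $s$ \emph{true} if $C_s\uhr{a_s}=C\uhr{a_s}$. There are infinitely many true stages: the least number to enter $C$ after a given stage does so at a true stage, and if $C$ is finite then almost all stages are true. A computation accepted at a true stage $s$ is $C$-correct, so $r(e,s)\le u(e)$. Since $C\subseteq B$, it follows that
\begin{equation}\label{thick}
\la n,x\ra\in C\leftrightarrow\la n,x\ra\in B\qquad\text{whenever }\la n,x\ra\ge R(n).
\end{equation}

\n{\bf Claim 1.} {\it $\theta\red j_C$.}

With the advice $C'\uhr{n+1}$, the oracle $C$ computes $R(n)$. If $\theta(n)>0$, it then finds an $x\ge R(n)$ with $\la n,x\ra\notin C$. By (\ref{thick}) we have $x\ge\theta(n)$. So $\theta\red^C0$ by Fact \ref{bound}, and Lemma \ref{trace} applies.

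\n{\bf Claim 2.} {\it $j_C\red\theta$.}

Call $s$ \emph{$e$-correct} if a computation for $e$ is accepted at $s$, say with use $u$, and $C_s$ agrees with $C$ on the numbers below $u$ in the columns $n<e$. Then no number below $u$ enters at stage $s+1$: the columns $n<e$ are settled there, and the others are restrained. Hence $s+1$ is $e$-correct, with the same computation. By induction this computation is $J^C(e)$, and $r(e,t)=u(e)$ for all $t\ge s$. Conversely, if $e\in C'$ then almost all stages are $e$-correct. So if $e\in C'$ and we can decide the columns $n<e$ of $C$, we can find an $e$-correct stage $t_e$, as well as $u(e)$ and $J^C(e)$.

Now suppose we know $\theta(n)$, $C'\uhr{n+1}$, and the numbers $t_e,u(e)$ for the $e\le n$ in $C'$. Then we can decide the $n$-th column of $C$. For numbers $\ge R(n)$ use (\ref{thick}). A number below $R(n)$ in this column cannot enter after stage $\max_et_e$.

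Alternating these two steps, we compute $j_C(e)$ from $\theta\uhr e$ and the advice $C'\uhr{e+1}$. This proves the claim.

The last statement of the theorem holds because the join of two $\Pi^0_1$ functions is a $\Pi^0_1$ function.
\end{proof}

The proof of Corollary \ref{dense} does not preserve the property of being a $\Pi^0_1$ function. To adapt it, we let each value of the function decide which side it goes to, using only the values that are no larger than itself.

\begin{thm}\label{cedense}
If $\dg a<\dg b$ are c.e., then $\dg b$ is the join of two c.e.\ degrees strictly between $\dg a$ and $\dg b$.
\end{thm}

\begin{proof}
Take $\theta\in\dg a$ as in Lemma \ref{settle}, and a $\Pi^0_1$ function $\eta\in\dg b$. Let $D=\{n\colon\eta(n)>0\}$. Adding $n$ to $\eta(n)$, we may assume that $\eta(n)>n$ on $D$. Call $n$ \emph{essential} if $\eta(n)>\bar\theta(n)$. We will give each $n\in D$ a color, $0$ or $1$.

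A number $m$ is a \emph{witness for $\la e,i\ra$} if $y=\varphi_e(m)$ is defined and
\begin{itemize}
\item[(a)] $\eta(m)>\bar\theta(y)$;
\item[(b)] $\eta(k)\le m$ for each essential $k\le y$ of color $i$.
\end{itemize}
We say that $n\in D$ \emph{sees the witness} $m$ if $m,y<n$, and (a) and (b) hold after all values of $\theta$ and $\eta$ greater than $\eta(n)$ have been replaced by $0$. The replacement also applies to the meaning of ``essential'', but colors are left as they are. If $n$ is essential, the replacement does not change $\theta$ on $[0,n]$.

\n{\it The coloring.} We proceed by recursion on $n\in D$. Look for the least $\la e,i\ra\le n$ such that $\varphi_e$ is defined on $[0,n]$ and $n$ sees no witness for $\la e,i\ra$. If it exists, we say that it \emph{governs} $n$, and give $n$ the color $1-i$. Otherwise $n$ gets the color $0$. Let $\eta_i$ agree with $\eta$ on the numbers of color $i$ and be $0$ elsewhere.

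\n{\bf Claim 1.} {\it Each $\la e,i\ra$ governs only finitely many essential numbers, and has a witness if $\varphi_e$ is total.}

We use induction on $\la e,i\ra$. The claim is clear if $\varphi_e$ is not total. If there is a witness, then all sufficiently large essential numbers see it. So suppose for a contradiction that $\varphi_e$ is total and there is no witness.

Choose $n_0\ge\la e,i\ra$ larger than all essential numbers governed by smaller pairs, and let $M=\bar\eta(n_0)$. Call $n$ \emph{late} if it is essential and $\eta(n)>M$. A late number exceeds $n_0$. So if it sees no witness for $\la e,i\ra$, it has color $1-i$.

In fact no late number sees a witness. Otherwise let $n$ be the least one that does, and let it see $m$. Then (a) holds for $m$, so (b) fails. The failure is hidden from $n$, so there is an essential $k<n$ of color $i$ with $\eta(k)>\eta(n)$. This $k$ is late and has color $i$, so it sees a witness. That contradicts the choice of $n$.

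Thus all late numbers have color $1-i$, and (b) holds for every $m\ge M$. Since $\eta\not\red\theta$, Fact \ref{bound} shows that (a) holds for infinitely many $m$. So there is a witness after all.

\n{\bf Claim 2.} {\it $\eta\not\red\theta\oplus\eta_i$.}

Suppose there is a reduction with bound $p$. Let $S$ be the set of $m$ such that $\eta(k)\le m$ for each essential $k<p(m)$ of color $i$. For $m\in S$, all entries of $\eta_i\uhr{p(m)}$ are at most $\max(m,\bar\theta(p(m)))$. By Fact \ref{bound} they can be computed from this number and bounded advice, which includes the colors. Hence $\eta_S\red\theta$. By the choice of $\theta$ there is a total $\varphi_e\ge p$ with $\eta_S\le\bar\theta\circ\varphi_e$. But a witness for $\la e,i\ra$ lies in $S$ by (b), and violates this inequality by (a).

\n{\bf Claim 3.} {\it $\eta_i$ is equivalent to a $\Pi^0_1$ function.}

Let $E(n,t)$ be the finite list of $\Sigma^0_1$ statements
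\[\varphi_e(x)\downarrow,\qquad\theta(x)\ne t',\qquad\eta(x)\ne t'\qquad(e,x\le n,\ 1\le t'\le t).\]
At most $(n+1)^2+2(n+1)$ of them are false. For $n\in D$, let $s(n)$ be the least stage by which all true statements in $E(n,\eta(n))$ have been verified. We can find $s(n)$ from $\eta(n)$, given the number of false statements as advice.

The color of $n$ can be computed from $n$, $\eta(n)$ and $s(n)$. Indeed, it depends only on the statements in $E(n,\eta(n))$, the values of the convergent computations among them, and the colors of those $k<n$ in $D$ with $\eta(k)\le\eta(n)$. For such $k$, the list $E(k,\eta(k))$ is contained in $E(n,\eta(n))$, so these colors can be computed recursively.

Let $\zeta_i(n)=1+\la\eta(n),s(n)\ra$ if $n$ has color $i$, and $\zeta_i(n)=0$ otherwise. Then $\zeta_i\equiv\eta_i$. Moreover, $\zeta_i(n)=1+\la t,s\ra$ iff all of the following hold:
\begin{itemize}
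\item $t>0$ and $\eta(n)=t$;
\item no statement in $E(n,t)$ is first verified after stage $s$;
\item $s=0$, or some statement in $E(n,t)$ is first verified at stage $s$;
\item the algorithm for the color, run on $n,t,s$, does not output $1-i$.
\end{itemize}
These are $\Pi^0_1$ conditions, so the claim is proved.

By Claim 3 and Theorem \ref{sacks}, the degrees of $\theta\oplus\eta_0$ and $\theta\oplus\eta_1$ are c.e. Their join is $\dg b$, and both are strictly below $\dg b$ by Claim 2. As in Corollary \ref{dense}, both are then strictly above $\dg a$.
\end{proof}

\begin{question}
Is the set of c.e.\ degrees definable in $\DJT$?
\end{question}

\section{Busy beavers and definability}\label{sec:bb}

We now locate the degree $\dg b_k$ of $\beta^k$, where $\beta^0$ is the identity. The plan is to define ideals $\II_k$ that measure the size of a degree, and then to recover $\dg b_k$ by requiring the threshold for eventual distributivity to lie in $\II_k$.

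Let $\beta_s$ be defined like $\beta$, counting only computations that halt within $s$ steps. Then $\beta^k(n)=t$ iff $\beta_s^k(n)=t$ for all $s\ge t$. So $\beta^k$ is a $\Pi^0_1$ function, and $\dg b_k$ is c.e.\ by Theorem \ref{sacks}. In particular $\dg b_k\le\dg 0'$. Since $\beta^k\le\beta^{k+1}$, Fact \ref{bound} gives $\dg b_k\le\dg b_{k+1}$.

Let $\kappa(x)$ be the least $e$ such that $\varphi_e(0)=x$. Note that $x\le\beta(\kappa(x))$.

\begin{fact}\label{kappa}
\begin{enumerate}
\item There is a nondecreasing computable $h$ such that $\kappa(m)\le h(m)$, $\kappa(\beta(m))\le h(m)$, and $m\le h(\kappa(\beta(m)))$ for all $m$.
\item For each $k$ and each computable $g$ there is a computable $p$ such that $g\circ\beta^k\le\beta^k\circ p$.
\item If $f\red g$ with bound $q$, then $\kappa(f(n))$ is bounded by a nondecreasing computable function of $\max(\{n\}\cup\{\kappa(g(x))\colon x<q(n)\})$.
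\end{enumerate}
\end{fact}

\begin{proof}
(1) The first two inequalities follow from the $s$-$m$-$n$ theorem, because $\beta(m)$ is either $m$ or the running time of some $\varphi_e(0)$ with $e\le m$. We can also arrange that $\kappa(x+1)\le h(\kappa(x))$ for all $x$. For $x=\beta(m)$ this gives $\beta(m)<\beta(h(\kappa(x)))$, and hence $m<h(\kappa(x))$.

(2) The case $k=0$ is trivial. As in (1), $\kappa(g(\beta(m)))\le g_1(m)$ for some computable $g_1$. So $g\circ\beta^{k+1}\le\beta\circ g_1\circ\beta^k$, and the induction hypothesis applies to $g_1$.

(3) An index for $f(n)$ can be computed from $n$, the advice, and indices for the values $g(x)$, $x<q(n)$, by a total computable function.
\end{proof}

For the rest of this section $h$ is as in (1). Let
\begin{center}
$\II_k=\{\deg f\colon\kappa\circ f\le\beta^k\circ p$ for some computable $p\}$.
\end{center}
By (2) and (3), the condition on $f$ is closed downward under $\red$, and it is clearly closed under $\oplus$. So $\II_k$ is an ideal, and $\II_0=\{\dg 0\}$. Using (1), (2) and $f\red\kappa\circ f$, we also see that
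\begin{equation}\label{gen}
\dg a\in\II_k\ \leftrightarrow\ \dg a\le\deg u\text{ for some }u\le\beta^k\circ p\text{ with }p\text{ computable}.
\end{equation}

\begin{lemma}\label{chain}
$\dg b_{k+1}\in\II_k$ and $\dg b_{k+2}\notin\II_k$. Hence
\[\dg 0=\dg b_1<\dg b_2<\dg b_3<\dots<\dg 0'.\]
\end{lemma}

\begin{proof}
We have $\kappa\circ\beta^{k+1}\le h\circ\beta^k$, so $\dg b_{k+1}\in\II_k$ by Fact \ref{kappa}(2). If $\dg b_{k+2}\in\II_k$, then Fact \ref{kappa} gives a computable $p$ such that
\[\beta^k(\beta(n))\le h(\kappa(\beta^{k+2}(n)))<\beta^k(p(n))\]
for all $n$. As $\beta^k$ is nondecreasing, $\beta\le p$. This would make the halting problem decidable.
\end{proof}

\begin{thm}\label{natural}
Let $k\ge0$.
\begin{enumerate}
\item Let $\mathcal G_k$ be the set of degrees $\dg c$ such that each common lower bound of $\dg c$ and $\dg 0'$ lies in $\II_k$. Then
\[\II_{k+1}=\{\dg a\colon\exists\,\dg c,\dg d\in\mathcal G_k\ [\,\dg a\le\dg c\vee\dg d\,]\}.\]
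\item $\dg b_k$ is the greatest degree that is eventually distributive with a threshold in $\II_k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\dg a\in\II_{k+1}$. By (\ref{gen}), $\dg a\le\deg u$ for some $u\le L=\beta^{k+1}\circ p$. Apply Lemma \ref{shares} to $u$ and $L$, with $X=\ES$, $g=0$ and $b=j_{\ES'}$. We obtain degrees $\dg c,\dg d$ with $\dg a\le\dg c\vee\dg d$, such that any common lower bound of either of them and $\dg 0'$ is below $\deg L$. Since $\deg L\le\dg b_{k+1}\in\II_k$, we have $\dg c,\dg d\in\mathcal G_k$.

For the converse it suffices to show $\mathcal G_k\subseteq\II_{k+1}$. Suppose $\deg c\notin\II_{k+1}$. By (\ref{gen}), for each computable $p$ there are infinitely many $n$ with $c(n)\ge\beta^{k+1}(p(n))$. So for the total functions $\varphi_e$ we can choose distinct numbers $n_e\ge e$ with $c(n_e)\ge\beta^{k+1}(\varphi_e(n_e))$. Define
\begin{center}
$v(n_e)=\beta^{k+1}(\varphi_e(n_e))$, and $v(n)=0$ for all other $n$.
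\end{center}
With $e$ as advice, $v(n_e)$ can be computed from $\ES'$. By Fact \ref{bound} it can also be computed from $c(n_e)$. So $\deg v$ is a common lower bound of $\deg c$ and $\dg 0'$.

If $\deg v$ were in $\II_k$, Fact \ref{kappa} would give a computable $p$ such that
\[\beta^k(\varphi_e(n_e))\le h(\kappa(v(n_e)))<\beta^k(p(n_e))\]
for all total $\varphi_e$. This is impossible for $\varphi_e=p$. Hence $\deg c\notin\mathcal G_k$.

(2) Suppose $\dg b$ has a threshold $\dg a\in\II_k$. By (\ref{gen}), $\dg a\le\deg u$ for some $u\le L=\beta^k\circ p$. Apply Lemma \ref{shares} to $u$ and $L$, with $X=\ES$, $g=0$ and $b\in\dg b$. Then $\dg b$ splits along the degrees of the two shares, and both parts are below $\deg L$. So $\dg b\le\dg b_k$.

It remains to show that $\dg b_{k+1}$, which lies in $\II_k$, is a threshold for $\dg b_k$. Suppose $\beta^{k+1}\red c\oplus d$ with bound $q$. Let $M(n)$ be the largest entry of $(c\oplus d)\uhr{q(n)}$. By Fact \ref{kappa}(1) and (3), there is a computable $g$ such that
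\[\beta^k(n)\le h(\kappa(\beta^{k+1}(n)))\le g(n,M(n)).\]
By Fact \ref{bound}, $\beta^k(n)$ can be computed from $n$ and $M(n)$. Let $S$ be the set of $n$ such that $M(n)$ occurs in $c\uhr{q(n)}$. Then $(\beta^k)_S\red c$ and $(\beta^k)_{\N\setminus S}\red d$, as required.
\end{proof}

\begin{cor}
For each $k\ge2$, the degree of $\beta^k$ is a definable c.e.\ degree strictly between $\dg 0$ and $\dg 0'$.
\end{cor}

\begin{proof}
The ideal $\II_0=\{\dg 0\}$ is definable, and so is $\dg 0'$ by Corollary \ref{defjump}. By Theorem \ref{natural}(1) and induction, each $\II_k$ is definable. Now apply Theorem \ref{natural}(2) and Lemma \ref{chain}.
\end{proof}

This completes the proof of Theorem \ref{main}. The defining formulas do not mention $\beta$, so the degrees $\dg b_k$ do not depend on the machine model. They are fixed by every automorphism of $\DJT$. However, the formulas quantify over degrees that are not c.e., which leaves the following open.

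\begin{question}
Is $\dg b_2$ definable within the c.e.\ JT-degrees? Does $\DJT$ have a nontrivial automorphism?
\end{question}

\end{document}
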